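\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\EEE}{\mathrm{EEE}}
\newcommand{\NEEE}{\mathrm{NEEE}}
\newcommand{\coNEEE}{\mathrm{coNEEE}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ppoly}{\mathrm{P/poly}}
\newcommand{\io}{\textup{io-}}
\newcommand{\C}{\mathcal{C}}

\title{Short Proofs for Collapsing and Separating\\ NP-Completeness Notions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of the three main results of Gu, Hitchcock, and Pavan (STACS 2010).
\begin{enumerate}[\upshape (i)]
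\item Every many-one $\NP$-complete set is complete under length-increasing $\ppoly$ reductions, provided that $\NP\not\subseteq\io\DTIME(2^{n^\epsilon})$ for some $\epsilon>0$.
\item The same holds provided that $\coNP\not\subseteq\io\NP/\poly$.
\item Turing and many-one completeness differ for $\NP$, provided that $2^{n^\epsilon}$-secure one-way permutations exist and $\NEEE\cap\coNEEE\neq\EEE$.
\end{enumerate}
The first two follow from one elementary lemma. The third is proved without hardness amplification, which also removes the advice from the original hypothesis $\NEEE\cap\coNEEE\not\subseteq\EEE/\log$. Beyond basic facts about machines, circuits, and $\SAT$, we quote only the Goldreich--Levin theorem, and only for (iii).
\end{abstract}

\section{Introduction}

The definition of $\NP$-completeness depends on a choice of reduction. One can restrict many-one reductions by asking them to increase length, or relax them by allowing several queries. Gu, Hitchcock, and Pavan~\cite{GHP} proved, under worst-case and average-case hardness assumptions, that the restriction loses no complete sets if advice is allowed, and that the relaxation gains some. This paper derives their theorems by shorter arguments. Each argument uses the fact that a set has fewer than $2^{n+1}$ members of length at most $n$, so a reduction that produces only short members makes a hard problem easy. Comparisons below refer to the proceedings version of their paper.

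\subsection{Length-Increasing Reductions}

Agrawal~\cite{Agr} showed that secure one-way permutations make all $\NP$-complete sets complete under length-increasing $\ppoly$ reductions. Hitchcock and Pavan~\cite{HP} reached this conclusion from the measure hypothesis, and Buhrman et al.~\cite{BHHT} reduced the advice. Gu, Hitchcock, and Pavan obtained it from either of two worst-case hypotheses.

Their proofs apply a reduction to the majority of three instances, two of which come from a hard language and are fixed as advice. For circuit hardness, they show that short outputs make the hard language 2-approximable, and then invoke a theorem of Amir, Beigel, and Gasarch~\cite{ABG}. For time hardness, they add a self-reducibility argument with a special encoding of formulas. For nondeterministic hardness, they redo the construction and invoke the compression lower bounds of~\cite{FS,BH}.

We keep the idea of using a hard instance as advice, but take the conjunction of two instances. Short outputs then give an exact membership test for the hard language (Lemma~\ref{lem:short}). Running this test by brute force proves the time and circuit versions, with no need for approximability or self-reducibility. The nondeterministic version follows from the same test and the covering argument of Fortnow and Santhanam~\cite{FS}, also used by Buhrman and Hitchcock~\cite{BH}, which we give in full.

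\subsection{Turing Reductions versus Many-One Reductions}

Lutz and Mayordomo~\cite{LM} separated Turing from many-one completeness for $\NP$ under the measure hypothesis, and Pavan and Selman~\cite{PS} did so under a bi-immunity hypothesis. Gu, Hitchcock, and Pavan replaced such almost-everywhere hardness by a one-way permutation and a worst-case assumption about triple exponential time. Later separations, such as those in~\cite{MPV,HS}, use different hypotheses.

The separating set in~\cite{GHP} consists of satisfiable formulas, each tagged with a hard bit that depends on its length. A length-increasing reduction to this set reveals a constant fraction of the hard bits. To get a contradiction from that fraction, the proof needs a worst-case to average-case reduction for $\NEEE\cap\coNEEE$ and an average-case translation to tally sets. It also needs a lemma that makes reductions length-increasing in quasipolynomial time. The proof of that lemma is deferred there; a version in the arXiv source combines Agrawal's sparsely many-one reductions~\cite{Agr} with the generators of~\cite{NW,IW}.

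We use the same kind of set and make two changes. First, each hard bit is assigned a \emph{superpolynomially} long interval of lengths. A procedure that finds members of the set with length between $n$ and $n^d$ then reveals all but finitely many of the bits, so the average-case steps disappear. Second, we find such members directly, without building a length-increasing reduction. If the queries for the $1$-bits of a preimage were all mapped to short strings, a lookup table would invert the permutation.

The closest predecessor of this second step is the result of Gla{\ss}er, Pavan, Selman, and Sengupta~\cite{GPSS} that $\NP$-complete sets are not $\PP$-immune if secure one-way permutations and pseudorandom generators exist. The plan of getting long outputs at random and then derandomizing comes from~\cite{Agr,GPSS,GHP}.

\section{Preliminaries}

Let $\Sigma=\{0,1\}$. For a language $A$, we write $A(x)$ for its characteristic function and $A^{\le n}$ for its set of members of length at most $n$. Unless qualified, \emph{reduction} and \emph{complete} refer to polynomial-time many-one reductions. We abbreviate $f(\langle x,y\rangle)$ to $f(x,y)$. A $\ppoly$ reduction may also use polynomially long advice that depends on the input length. A reduction $f$ is \emph{length-increasing} if $|f(x)|>|x|$ for all $x$.

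As in~\cite{GHP}, a language is in $\io\C$ if, for infinitely many $n$, it agrees on all of $\Sigma^n$ with one fixed language in $\C$. The classes $\EEE$ and $\NEEE$ are deterministic and nondeterministic time $2^{2^{2^{O(n)}}}$. Quasipolynomial means $2^{(\log n)^{O(1)}}$.

Let $0<\epsilon\le 1$. A \emph{$2^{n^\epsilon}$-secure one-way permutation} is a length-preserving, polynomial-time bijection $\pi$ of $\Sigma^*$ such that, for all large $k$, every circuit $C$ of any size $t$ satisfies
\begin{equation}\label{eq:secure}
\Pr_{z\in\Sigma^k}[C(\pi(z))=z]\le 2^{-k}+t\,2^{-k^\epsilon}.
\end{equation}
This is the definition in~\cite{GHP} with its parameter $\delta$ set to $t\,2^{-k^\epsilon}$.

The rest of this section is standard and is needed only in Section~\ref{sec:sep}. Write $r\cdot z$ for the inner product modulo $2$.

\begin{theorem}[Goldreich and Levin~\cite{GL}]\label{thm:GL}
Let $\pi$ permute $\Sigma^k$. Suppose a circuit of size $t$ computes $r\cdot z$ from $(\pi(z),r)$ with probability at least $\frac12+\gamma$ over uniform $z,r\in\Sigma^k$. Then a circuit of size $\poly(t,k,1/\gamma)$ computes $z$ from $\pi(z)$ with probability at least $1/\poly(k,1/\gamma)$.
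\end{theorem}

The generator of Blum and Micali~\cite{BM} and Yao~\cite{Yao} turns this into a hitting set. We recall the usual proof in order to check the parameters.

\begin{corollary}[\cite{BM,Yao,GL}]\label{cor:hit}
Suppose a $2^{n^\epsilon}$-secure one-way permutation exists. Given $m\le s$, with $s$ large, one can list in time quasipolynomial in $s$ a subset of $\Sigma^m$ with the following property: every circuit of size at most $s$ that accepts at least half of $\Sigma^m$ accepts a listed string.
\end{corollary}

\begin{proof}
Put $k=\lceil\log s\rceil^{\lceil 2/\epsilon\rceil}$ and list the strings
$(r\cdot z,\ r\cdot\pi(z),\ \dots,\ r\cdot\pi^{m-1}(z))$ for $z,r\in\Sigma^k$.
Suppose a circuit $D$ as in the statement rejects them all. Let $p_i$ be its acceptance probability when $z,r$ are uniform and the first $i$ bits are replaced by random bits. As $p_0=0$ and $p_m\ge\frac12$, some $i$ has $p_i-p_{i-1}\ge\frac1{2m}$.

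The $i$th bit is $r\cdot z'$, where $z'=\pi^{i-1}(z)$ is uniform, and the string $v$ of later bits can be computed from $(\pi(z'),r)$. For random $u\in\Sigma^{i-1}$ and $b\in\Sigma$, the guess $b\oplus D(ubv)$ equals $r\cdot z'$ with probability $\frac12+p_i-p_{i-1}$. Fix the best $u$ and $b$. Theorem~\ref{thm:GL} gives an inverter of size $\poly(s)$ with success probability $1/\poly(s)$. Since $k^\epsilon\ge\log^2 s$, this contradicts~\eqref{eq:secure}.
\end{proof}

\section{Length-Increasing Reductions}

The two hypotheses of~\cite{GHP} are as follows. Each implies $\PP\ne\NP$.

\medskip
\noindent\textbf{Hypothesis 1.} $\NP\not\subseteq\io\DTIME(2^{n^\epsilon})$ for some $\epsilon>0$.

\smallskip
\noindent\textbf{Hypothesis 2.} $\coNP\not\subseteq\io\NP/\poly$.
\medskip

That paper also treats the assumption that some language in $\NP$ needs circuits of size greater than $2^{n^\epsilon}$ at almost all lengths. Time $T$ can be simulated by circuits of size $O(T^2)$, so this assumption implies Hypothesis~1 with $\epsilon/2$ and needs no separate proof.

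\subsection{If NP Is Hard for Subexponential Time}

\begin{theorem}\label{thm:time}
Under Hypothesis 1, every $\NP$-complete set is complete under length-increasing $\ppoly$ reductions.
\end{theorem}

The following lemma serves for both hypotheses. We first use it and then prove it.

\begin{lemma}\label{lem:short}
Assume $\PP\neq\NP$ and let $\C$ be $\NP$ or $\coNP$. Suppose $A$ is $\C$-complete, but not under length-increasing $\ppoly$ reductions. Then for every $L\in\C$ and every polynomial $p$ with natural coefficients there is a polynomial-time function $h$ such that, for infinitely many $n$, every $x\in\Sigma^{p(n)}$ satisfies
\begin{equation}\label{eq:test}
x\in L\iff \exists y\in\Sigma^n\ \ h(x,y)\in A^{\le n}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $L\in\NP$ and $\epsilon$ witness Hypothesis~1. Suppose $A$ is a counterexample, decidable in time $O(2^{n^k})$ with $k\ge1$. Apply the lemma with $p(n)=n^c$, where $c=\lceil (k+1)/\epsilon\rceil$. On inputs $x$ of length $n^c$, evaluate the right side of~\eqref{eq:test} by trying every $y$; reject inputs of other lengths. This takes time
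\[
2^n\bigl(\poly(n)+O(2^{n^k})\bigr)\le 2^{n^{k+1}}\le 2^{|x|^\epsilon}
\]
for large $n$, and it agrees with $L$ at infinitely many lengths. This contradicts the choice of $L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Choose $B\in\C$ with no length-increasing $\ppoly$ reduction to $A$. Let $f$ reduce $\{\langle x,y\rangle\mid x\in L\text{ and }y\in B\}$ to $A$, and let $g$ reduce $L$ to $A$. Consider two conditions on $n$.
\begin{enumerate}[(a)]
\item Some $x_n\in L\cap\Sigma^{p(n)}$ has $|f(x_n,y)|>n$ for all $y\in B\cap\Sigma^n$.
\item Some $z_n\in\Sigma^{p(n)}\setminus L$ has $|g(z_n)|>n$.
\end{enumerate}
When both hold, take $x_n$ and $z_n$ as advice and map $y\in\Sigma^n$ by
\[
y\longmapsto
\begin{cases}
f(x_n,y)&\text{if }|f(x_n,y)|>n,\\
g(z_n)&\text{otherwise.}
\end{cases}
\]
This map increases length. It also reduces $B$ to $A$ at length $n$: the first case is correct because $x_n\in L$, and in the second case $y\notin B$ and $g(z_n)\notin A$. Finitely many exceptional lengths could be handled by a table, since $\PP\ne\NP$ makes $A$ and its complement infinite. By the choice of $B$, one of the two conditions must therefore fail for infinitely many $n$.

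If (a) fails at $n$, every $x\in L\cap\Sigma^{p(n)}$ has a $y\in B\cap\Sigma^n$ with $f(x,y)\in A^{\le n}$. For $x\notin L$, no $f(x,y)$ is in $A$. So~\eqref{eq:test} holds with $h=f$.

If (b) fails at $n$, every $x\in\Sigma^{p(n)}$ with $|g(x)|>n$ is in $L$. Fix $a\in A$, and put $h(x,y)=g(x)$ if $|g(x)|\le|y|$ and $h(x,y)=a$ otherwise. Then~\eqref{eq:test} holds provided $n\ge|a|$.
\end{proof}

\subsection{If coNP Needs Large Nondeterministic Circuits}

\begin{theorem}\label{thm:nondet}
Under Hypothesis 2, every $\NP$-complete set is complete under length-increasing $\ppoly$ reductions.
\end{theorem}

\begin{proof}
Let $H\in\coNP$ witness Hypothesis~2, and suppose there is a counterexample. Its complement $A$ meets the assumptions of Lemma~\ref{lem:short} with $\C=\coNP$. Apply the lemma to
\[
L=\{u_0u_1\cdots u_n\mid n\ge1\text{ and }u_0,\dots,u_n\in H\cap\Sigma^n\},\qquad p(n)=n(n+1),
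\]
and fix $n\ge1$ for which~\eqref{eq:test} holds. Say that $w\in A^{\le n}$ \emph{covers} $u\in\Sigma^n$ if $h(x,y)=w$ for some $y\in\Sigma^n$ and some $x\in\Sigma^{p(n)}$ that has $u$ among its $n+1$ blocks. By~\eqref{eq:test}, only members of $H$ are covered.

We now count as in~\cite{FS}. Let $U\subseteq H\cap\Sigma^n$ be nonempty. Each of the $|U|^{n+1}$ strings $x\in U^{n+1}$ has some $h(x,y)$ in $A^{\le n}$, a set with fewer than $2^{n+1}$ elements. Hence a single $w\in A^{\le n}$ arises from more than $(|U|/2)^{n+1}$ of these strings. Together they must use more than $|U|/2$ different blocks, so $w$ covers more than half of $U$.

Start with $U=H\cap\Sigma^n$ and repeatedly remove the covered strings. This yields at most $n+1$ strings $w$ that together cover $H\cap\Sigma^n$. With these as advice, a nondeterministic polynomial-time machine recognizes $H$ at length $n$ by guessing $x$ and $y$. Thus $H\in\io\NP/\poly$, a contradiction.
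\end{proof}

\section{Separation of Completeness Notions}\label{sec:sep}

This section uses two hypotheses.
\begin{enumerate}[(1)]
\item For some $\epsilon>0$, there is a $2^{n^\epsilon}$-secure one-way permutation $\pi$.
\item $\NEEE\cap\coNEEE\neq\EEE$.
\end{enumerate}
The second follows from the assumption $\NEEE\cap\coNEEE\not\subseteq\EEE/\log$ of~\cite{GHP}, so the next theorem contains their separation.

\begin{theorem}\label{thm:sep}
Under both hypotheses, some set is Turing complete for $\NP$, with two nonadaptive queries, but is not many-one complete for $\NP$.
\end{theorem}

Call a set $A$ \emph{accessible} if there are a constant $d$ and a deterministic quasipolynomial-time algorithm that, on input $0^n$ for every large $n$, prints some $v\in A$ with $n<|v|\le n^d$. The theorem is the combination of the next two lemmas.

\begin{lemma}\label{lem:access}
Under the first hypothesis, every $\NP$-complete set is accessible.
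\end{lemma}

\begin{lemma}\label{lem:inaccess}
Under the second hypothesis, some set is Turing complete for $\NP$, with two nonadaptive queries, but is not accessible.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:access}]
Let $A$ be $\NP$-complete, and let $f$ reduce to $A$ the $\NP$ set
\[
S=\{\langle\pi(x),i\rangle\mid \text{the $i$th bit $x_i$ of $x$ is }1\}.
\]
Given $n$, put $m=n^{\lceil2/\epsilon\rceil}$. Call $x\in\Sigma^m$ \emph{good} if $|f(\pi(x),i)|>n$ for some $i$ with $x_i=1$. Such a value $f(\pi(x),i)$ lies in $A$ and has length polynomial in $n$, so it suffices to find a good $x$.

Consider the circuit that maps $w\in\Sigma^m$ to the $m$-bit string whose $i$th bit is $1$ exactly when $f(w,i)\in A^{\le n}$. With a table of $A^{\le n}$ built in, it has size $2^{O(n)}$. If $x$ is not good, this circuit maps $\pi(x)$ to $x$. Indeed, $x_i=1$ gives $f(\pi(x),i)\in A^{\le n}$, and $x_i=0$ gives $f(\pi(x),i)\notin A$. By~\eqref{eq:secure}, the fraction of strings that are not good is at most $2^{-m}+2^{O(n)-n^2}$, which is below $\frac12$ for large $n$.

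Testing goodness needs only $\pi$ and $f$, so it takes time, and circuit size, polynomial in $n$. Corollary~\ref{cor:hit} therefore gives, in quasipolynomial time, a list that contains a good string. We find one by testing each entry.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inaccess}]
Take $L\in(\NEEE\cap\coNEEE)\setminus\EEE$. Choose an integer $c\ge2$ such that $L$ and its complement are accepted in nondeterministic time $O(2^{2^{2^{cn}}})$. For $j\ge1$, let $s_j$ be the binary expansion of $j$ with its leading $1$ deleted. This enumerates $\Sigma^*$, and $2^{|s_j|}\le j<2^{|s_j|+1}$. Put
\[
t_j=2^{2^{j^c}}.
\]
Then the value $L(s_j)$ can be verified in nondeterministic time $O(t_j)$. Also $t_{j+1}\ge (t_j)^{2^j}$, since $(j+1)^c\ge j^c+j$. Encode formulas with at least $t_1=4$ bits, and define
\[
A=\bigcup_{j\ge1}\{\,b\varphi\mid \varphi\in\SAT,\ \ b=L(s_j),\ \ t_j<|b\varphi|\le t_{j+1}\,\}.
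\]
The length of $b\varphi$ determines $j$ and exceeds $t_j$, so $A\in\NP$. A formula $\varphi$ is satisfiable exactly when $0\varphi\in A$ or $1\varphi\in A$, so $A$ is Turing complete with two nonadaptive queries.

Suppose $A$ is accessible with constant $d$. To decide whether $s_j\in L$, run the algorithm on $0^{t_j}$. For all large $j$ it prints some $v\in A$ with
\[
t_j<|v|\le t_j^{\,d}\le t_{j+1},
\]
and the first bit of $v$ is $L(s_j)$. The time used is
\[
2^{(\log t_j)^{O(1)}}=2^{2^{O(j^c)}}\le 2^{2^{2^{O(|s_j|)}}}.
\]
A table handles the finitely many remaining $j$. Hence $L\in\EEE$, a contradiction.
\end{proof}

\end{document}
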